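\documentclass{article}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thesection.\arabic{thm}\ }}{\medskip}
\newenvironment{proof}{\medskip\noindent{\it Proof}:\ }{\hfill$\square$\medskip}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\def\eq#1{{\rm(\ref{#1})}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Gt{{\rm G}_2}
\def\w{\wedge}
\def\Nhat{\hat{N}}
\def\Fhat{\hat{\mathcal F}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A Short Proof of the Deformation Theorem for\\ Conically Singular Coassociative 4-folds}
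\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of Lotay's theorem \cite{Lotay} on \emph{deformations} of \emph{coassociative 4-folds} with \emph{conical singularities}. That theorem extends McLean's work \cite{McLean} on the compact case and is modelled on Joyce's result \cite{Joyce} for special Lagrangians. It concerns three moduli spaces. In the first the singular points and their tangent cones are fixed, in the second they move, and in the third the ambient $\Gt$ structure varies as well. Each is locally the zero set of a smooth map from an open set in a finite-dimensional \emph{infinitesimal deformation space} to a finite-dimensional \emph{obstruction space}. We prove the three statements \cite[Theorems 7.5, 7.9 \& 7.13]{Lotay} together, with the same spaces and no extra hypotheses, as Theorem \ref{main}.

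Similar theorems are known for Cayley \cite{Moore,Englebert} and associative \cite{Bera} submanifolds, whose equations are elliptic. The coassociative equation is overdetermined, so one must show that the nonlinear operator takes values in a particular space $Z$ of exact 3-forms. In \cite{Lotay} this is done by building a primitive adapted to the cones. The primitive has one derivative too few, and the loss is repaired by describing $Z$ through the cokernel of $d+d^*$ on forms of all even degrees.

We need neither step. The space $Z$ is closed for an elementary reason (Proposition \ref{closed}). It is therefore enough to test the claim on smooth \emph{compactly supported} deformations, where it follows from the homotopy formula and the Poincar\'e Lemma (Proposition \ref{values}). Two more changes shorten the argument. We hold the 4-fold still and move the 3-form, so that the three problems become one equation. We also use a single a priori estimate (Proposition \ref{apriori}) both for regularity and to compare topologies.

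The framework of weighted spaces, the operator $d+d^*$, the Maximum Principle and the Implicit Function Theorem is that of \cite{Lotay}; see also Joyce and Salur \cite{JoyceSalur}. Moving singular points by ambient diffeomorphisms is a known device, for which see \cite{Joyce,CLW}. No result of \cite{Lotay} is assumed. Beyond textbook analysis, the proof quotes only McLean's description of the normal bundle and the Fredholm theory of Lockhart and McOwen.

Sections \ref{coass}--\ref{spaces} fix notation and $\S$\ref{linear} contains the linear theory. We set up the deformation equation in $\S$\ref{problems} and prove the theorem in $\S$\ref{kuranishi}. The last two sections derive a lower bound for the expected dimension, with a correction to the range of rates stated in \cite{Lotay}, and generic smoothness.

\begin{remark}[Notes]\begin{itemize}\item[]
\item[(a)] Submanifolds are embedded. Links of cones may be disconnected.
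\item[(b)] The letter $K$ denotes a positive constant which may change from line to line.
\end{itemize}\end{remark}

\section{Coassociative 4-folds}\label{coass}

The group $\Gt\subseteq{\rm SO}(7)$ is the stabiliser of the 3-form
$$\varphi_0=d{\bf x}_{123}+d{\bf x}_{145}+d{\bf x}_{167}+d{\bf x}_{246}-d{\bf x}_{257}-d{\bf x}_{347}-d{\bf x}_{356}.$$

\begin{dfn}
A 3-form $\varphi$ on a 7-manifold $M$ is a \emph{$\Gt$ structure} if every tangent space has a \emph{$\Gt$ frame}, that is, an isomorphism $\zeta:\R^7\to T_xM$ with $\zeta^*\varphi=\varphi_0$. This is an open condition, and the frames determine a metric $g$ and an orientation. A 4-dimensional submanifold is \emph{coassociative} if $\varphi$ restricts to zero on it. It is then oriented by $*\varphi$ \cite{HarLaw}.
\end{dfn}

All our $\Gt$ structures are \emph{closed}, which includes the torsion-free case. We use the following piece of linear algebra \cite[Proposition 4.2]{McLean}.

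\begin{prop}
On a coassociative 4-fold, $\jmath:v\mapsto v\cdot\varphi$, restricted to the tangent bundle, is an isomorphism from the normal bundle onto $\Lambda^2_+$. It is a constant multiple of an isometry.
\end{prop}

\section{Conical singularities}

\begin{dfn}\label{cs}
Let $N\subseteq M$ be compact and connected, let $z_1,\ldots,z_s\in N$ with $s\geq1$, and let $\lambda\in(1,2)$. Suppose that $\Nhat=N\setminus\{z_1,\ldots,z_s\}$ is a 4-dimensional submanifold. We call $N$ a \emph{CS 4-fold} with \emph{rate} $\lambda$ if for each $i$ there are
\begin{itemize}
\item[(a)] a \emph{cone} $C_i\subseteq\R^7$ over a compact 3-dimensional submanifold $\Sigma_i\subseteq\mathcal S^6$;
\item[(b)] a chart $\chi_i$ from a ball about $0\in\R^7$ to $M$, with $\chi_i(0)=z_i$, such that $\zeta_i=d\chi_i|_0$ is a $\Gt$ frame;
\item[(c)] a map $\Phi_i:(0,r_0)\times\Sigma_i\to\R^7$ such that $\chi_i\circ\Phi_i$ is a diffeomorphism onto a punctured neighbourhood of $z_i$ in $N$ and, in the cone metric,
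$$|\nabla^j(\Phi_i(r,x)-rx)|=O(r^{\lambda-j})\quad\text{as $r\to0$, for all $j\geq0$.}$$
\end{itemize}
The \emph{tangent cone} at $z_i$ is $\zeta_i(C_i)$. We say that $N$ is \emph{coassociative} if $\Nhat$ is.
\end{dfn}

\begin{remark}[Note]
A change of chart which preserves $\zeta_i$ alters $\Phi_i$ by $O(r^2)$. As $\lambda<2$, we may use any chart whose derivative is a $\Gt$ frame taking $C_i$ to the tangent cone. In particular, the definition is preserved by diffeomorphisms which respect the $\Gt$ frames at the singular points.
\end{remark}

From now on $N$ is a fixed CS coassociative 4-fold with rate $\lambda$. Let $\rho:\Nhat\to(0,1]$ be a smooth function equal to $r$ near each $z_i$.

\section{Weighted Banach spaces}\label{spaces}

Fix $p>4$ and an integer $k\geq2$. For $j\geq0$ and $\mu\in\R$, the spaces $L^p_{j,\mu}$ and $C^j_\mu$ of forms on $\Nhat$ have the norms
$$\|\xi\|_{L^p_{j,\mu}}^p=\sum_{l=0}^j\int_{\Nhat}|\rho^{l-\mu}\nabla^l\xi|^p\rho^{-4}\,dV,\qquad
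\|\xi\|_{C^j_\mu}=\sum_{l=0}^j\sup_{\Nhat}|\rho^{l-\mu}\nabla^l\xi|,$$
and $C^\infty_\mu=\bigcap_jC^j_\mu$. Cutting off and mollifying shows that smooth compactly supported forms are \emph{dense} in $L^p_{j,\mu}$.

Dilate the chart $\chi_i$ by $1/r$. As $r\to0$, the tensors $r^{-2}g$ and $r^{-3}\varphi$ and the submanifold $\Nhat$ converge smoothly, on each annulus, to the Euclidean metric, $\varphi_0$ and $C_i$. So the geometry near $\Nhat$ is uniformly bounded at scale $\rho$. We may thus cover $\Nhat$ by geodesic balls $B_n$, of radius a small fixed multiple of the value $r_n$ of $\rho$ at the centre, such that the balls $2B_n$ have bounded overlap.

On $2B_n$ we use normal coordinates $y$, dilated by $1/r_n$, and write $\xi_n$ for the components of $\xi$ in a radially parallel orthonormal frame. Sobolev and elliptic estimates in these coordinates are uniform in $n$, and
\begin{equation}\label{sum}
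\|\xi\|^p_{L^p_{j,\mu}}\ \text{ is equivalent to }\ \sum_nr_n^{-\mu p}\|\xi_n\|^p_{L^p_j(2B_n)}.
\end{equation}
Since $\sum_nr_n^a<\infty$ for every $a>0$, we have continuous inclusions
$$L^p_{j+1,\mu}\subseteq C^j_\mu\subseteq L^p_{j,\mu'}\qquad\text{for $\mu'<\mu$.}$$

\section{The operator $d+d^*$}\label{linear}

Identifying 4-forms with functions, we write $d+d^*$ on $\Lambda^2_+\oplus\Lambda^4$ as
$$D(\alpha,b)=d\alpha+*db,\qquad
D_\mu:L^p_{j+1,\mu}(\Lambda^2_+\oplus\Lambda^0)\longrightarrow L^p_{j,\mu-1}(\Lambda^3).$$
This operator is elliptic. We take $j=k$ unless we say otherwise.

\subsection{Fredholm theory}

A self-dual form on $C_i$ is $\alpha=r\,dr\w\sigma+r^2{*\sigma}$, where $\sigma$ is an $r$-dependent 1-form on $\Sigma_i$. In terms of operators on $\Sigma_i$,
$$D(\alpha,b)=r\,dr\w*(r\partial_r\sigma+2\sigma-*d\sigma-db)+r^2*(r\partial_rb-d^*\sigma).$$
So on the cone $D$ is $r^{-1}(r\partial_r-A)$, where
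$$A(\sigma,b)=(*d\sigma+db-2\sigma,\ d^*\sigma)$$
is elliptic and self-adjoint. Let $\cD\subseteq\R$ be the spectrum of $A$ on $\bigsqcup_i\Sigma_i$, and let ${\rm d}(\mu)$ be the multiplicity of $\mu$. Eigensections with eigenvalue $\mu$ correspond to homogeneous solutions of $D\xi=0$ with rate $\mu$. By self-adjointness there are no solutions with logarithmic terms.

On the ends of $\Nhat$ the coefficients of $D$ agree with those on the cones up to relative order $O(r^{\lambda-1})$. Hence \cite[Theorems 1.1, 1.2 \& 6.1]{LM} apply and give the following.

\begin{thm}[Lockhart--McOwen]\label{LM}
For each $j\geq0$, the map $D_\mu$ is Fredholm if and only if $\mu\notin\cD$. If $\mu'<\mu$ are not in $\cD$ then
$$\ind D_{\mu'}-\ind D_\mu=\sum_{\nu\in(\mu',\mu)}{\rm d}(\nu).$$
\end{thm}

We recall a standard consequence. The main theorem uses only the case $E=0$.

\begin{lem}\label{rate}
Let $\mu',\mu\notin\cD$ with $0<\mu-\mu'<\lambda-1$. Let $E$ be spanned by the homogeneous solutions with rates in $(\mu',\mu)$, cut off and transferred to the ends of $\Nhat$. If $\xi\in L^p_{j+1,\mu'}$ and $D\xi\in L^p_{j,\mu-1}$, then $\xi\in L^p_{j+1,\mu}\oplus E$.
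\end{lem}

\begin{proof}
We have $D(E)\subseteq C^\infty_{\mu'+\lambda-2}\subseteq L^p_{j,\mu-1}$. So $D$ defines a map $D':L^p_{j+1,\mu}\oplus E\to L^p_{j,\mu-1}$, and $\ind D'=\ind D_{\mu'}$ by Theorem \ref{LM}. The map $\Ker D'\to\Ker D_{\mu'}$ is injective, and $\Coker D'\to\Coker D_{\mu'}$ is surjective by density. As the indices agree, both are bijective. Thus $D\xi=D'\xi'$ for some $\xi'$, and $\xi-\xi'\in\Ker D'$.
\end{proof}

\subsection{Exact 3-forms}

As in \cite{Lotay}, we assume from now on that $\lambda\notin\cD$. Choose $\lambda^-<\lambda<\lambda^+<2$ such that $[\lambda^-,\lambda^+]\cap\cD=\emptyset$ and $\lambda^+-\lambda^-<\lambda-1$. Set
$$X=L^p_{k+1,\lambda}(\Lambda^2_+),\qquad Y=L^p_{k,\lambda-1}(\Lambda^3),\qquad Z=d\big(L^p_{k+1,\lambda}(\Lambda^2)\big)\subseteq Y.$$

\begin{prop}\label{closed}
The space $Z$ is closed in $Y$ and $d:X\to Z$ is Fredholm. Its kernel is $\Ker D_\lambda$ and its cokernel injects into $\Coker D_\lambda$.
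\end{prop}

\begin{proof}
If $D_\lambda(\alpha,b)$ is a closed form then $b$ is harmonic. It tends to zero at the singular points, and every component of $\Nhat$ has an end, so $b=0$ by the Maximum Principle. This identifies the kernels, and it shows that
$$dX=\Image D_\lambda\cap\{\gamma\in Y:d\gamma=0\}.$$
Hence $dX$ is closed and $Z/dX$ injects into the finite-dimensional space $\Coker D_\lambda$. So $Z$ is the sum of a closed subspace and a finite-dimensional one, and is therefore closed.
\end{proof}

\section{The deformation problems}\label{problems}

\subsection{The moduli spaces}

Given a closed 3-form $\omega$ on $M$, choose a 2-form $\psi$ with $d\psi=\omega$ near each $z_i$, and let
$$\Xi(\omega)=[(\omega-d\psi)|_{\Nhat}]\in H^3_{\rm cs}(\Nhat).$$
Two choices of $\psi$ differ by an exact form near each $z_i$, so $\Xi(\omega)$ depends only on the de Rham class of $\omega$.

Let $\{\varphi^f:f\in\Fhat\}$ be a smooth family of closed $\Gt$ structures, parametrised by a ball about $0$ in a Euclidean space, such that
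$$\varphi^0=\varphi\qquad\text{and}\qquad\Xi(\varphi^f-\varphi)=0.$$
The families in \cite{Lotay} satisfy $\Xi(\varphi^f)=0$ for all $f$, so they are included. For the first two problems one may take $\Fhat=\{0\}$.

\begin{dfn}
The moduli space $\cM_3$ consists of the pairs $(N',f)$ with the following properties. First, $N'$ is a CS coassociative 4-fold in $(M,\varphi^f)$ at points $z_1',\ldots,z_s'$, with rate $\lambda$ and cones $C_1,\ldots,C_s$. Second, there is a homeomorphism $N\to N'$, isotopic to the inclusion, which takes $z_i$ to $z_i'$ and is a diffeomorphism between the nonsingular parts.

The subspace $\cM_2$ is given by $f=0$. The subspace $\cM_1\subseteq\cM_2$ is given by also requiring the singular points and tangent cones to be those of $N$.

The \emph{data} of $(N',f)$ are $f$, the singular points and the tangent cones. Two points $(N',f')$ and $(N'',f'')$ are close if their data are close and some homeomorphism $N'\to N''$ as above is uniformly $C^1$-close to the inclusion on $\Nhat'$.
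\end{dfn}

\noindent We shall see that near $N$ this topology agrees with the weighted topologies of $C^\infty_\lambda$ and $L^p_{k+1,\lambda}$.

\subsection{Reduction to one equation}

Let ${\rm H}_i\subseteq\Gt$ be the stabiliser of $C_i$ and let ${\rm H}=\prod_i{\rm H}_i$. The possible data form a bundle over $M^s\times\Fhat$ with fibre $\Gt^s/{\rm H}$. Choose coordinates $u=(t,f)$ on this bundle, centred at the data of $N$ and ranging over a small ball $P_3$. Put $P_2=\{u\in P_3:f=0\}$ and $P_1=\{0\}$, so that
$$\dim P_2=21s-\dim{\rm H},\qquad\dim P_3=\dim P_2+\dim\Fhat.$$
Represent $u$ smoothly by points $z_i(u)$ and $\Gt$ frames $\zeta_i(u)$ for $\varphi^f$, with $\zeta_i(0)=\zeta_i$.

In the chart $\chi_i$, let $T_i(u)$ be the affine map taking $(z_i,\zeta_i)$ to $(z_i(u),\zeta_i(u))$. Let $\beta$ be a cut-off function equal to $1$ near $0$. Define $\theta_u(x)=x+\beta(x)(T_i(u)x-x)$ in these disjoint charts, and let $\theta_u$ be the identity elsewhere. For small $u$ this is a diffeomorphism of $M$, isotopic to $\theta_0={\rm id}$. The closed forms $\varphi_u=\theta_u^*\varphi^f$ then satisfy
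\begin{equation}\label{family}
\varphi_u=\varphi\ \text{ at each $z_i$},\qquad\Xi(\varphi_u-\varphi)=0.
\end{equation}

For small $c>0$, the map $\delta=\exp\circ\jmath^{-1}$ is a diffeomorphism from the set $\{|\alpha|<c\rho\}\subseteq\Lambda^2_+T^*\Nhat$ onto an open subset of $M\setminus\{z_1,\ldots,z_s\}$. Indeed, two points with the same image lie over a single dilated annulus, or over a fixed compact set, and there the Tubular Neighbourhood Theorem applies uniformly.

\begin{dfn}
For a self-dual 2-form $\alpha$ with $\|\alpha\|_{C^1_1}<c$ and for $u\in P_3$, let $e_\alpha=\delta\circ\alpha:\Nhat\to M$ and
$$F(\alpha,u)=e_\alpha^*\varphi_u,\qquad N_{\alpha,u}=\theta_u\big(e_\alpha(\Nhat)\cup\{z_1,\ldots,z_s\}\big).$$
Thus $F(\alpha,u)=0$ exactly when $N_{\alpha,u}$ is coassociative for $\varphi^f$.
\end{dfn}

Since $\varphi_u$ is closed, for smooth $\alpha$ the homotopy formula gives
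\begin{equation}\label{homotopy}
F(\alpha,u)-F(0,u)=d\int_0^1e_{\tau\alpha}^*\big((\partial_\tau e_{\tau\alpha})\cdot\varphi_u\big)\,d\tau.
\end{equation}
In particular we recover McLean's observation that the linearisation of $F(\cdot,0)$ at $0$ is $\alpha\mapsto d\alpha$.

On $2B_n$ put $w_n=\alpha_n/r_n$ and $q_n=(w_n,\partial w_n)$, so that $|q_n|$ is comparable to $\rho^{-1}|\alpha|+|\nabla\alpha|$.

\begin{lem}\label{uniform}
If $c$ and $P_3$ are small, then $F(\alpha,u)_n=G_n(y,q_n,u)$ for smooth functions $G_n(y,q,u)$, defined for $q$ in a fixed ball, with $G_n(y,0,0)=0$. The functions $G_n$ and $r_n^{-1}\partial_uG_n$ are bounded in $C^\infty$, uniformly in $n$. Moreover,
\begin{equation}\label{quadratic}
|F(\alpha,u)-d\alpha|\leq K\big((\rho^{-1}|\alpha|+|\nabla\alpha|)^2+|u|\rho\big).
\end{equation}
\end{lem}

\begin{proof}
After dilation, $F(\alpha,u)_n$ is the pull-back of $r_n^{-3}\varphi_u$ by the graph of $w_n$ in normal exponential coordinates for $r_n^{-2}g$. This is a cubic polynomial in $\partial w_n$, with coefficients smooth in $(y,w_n,u)$, and it is linear in $\varphi_u$. The dilated geometry is uniformly bounded, and so is $r_n^{-3}\varphi_u$. Since $\partial_u\varphi_u$ vanishes at each $z_i$ by \eq{family}, the dilated form $r_n^{-3}\partial_u\varphi_u$ is $O(r_n)$ in $C^\infty$. This gives the bounds. Inequality \eq{quadratic} follows from Taylor's Theorem.
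\end{proof}

\subsection{Regularity}

\begin{prop}\label{apriori}
There are constants $\epsilon\in(0,c)$ and $K_0,K_1,\ldots$ with the following property. Suppose that $\alpha$ lies in $X$ or in $C^\infty_\lambda$, and that
\begin{equation}\label{small}
F(\alpha,u)=0,\qquad\|\alpha\|_{C^1_1}+|u|<\epsilon.
\end{equation}
Then $\alpha$ is smooth and $\|\alpha\|_{C^j_{\lambda^+}}\leq K_j$ for all $j$.
\end{prop}

\begin{proof}
In both cases $\alpha\in C^1_\lambda\subseteq L^p_{1,\lambda^-}$. By \eq{quadratic}, $|d\alpha|=O(\rho^{2\lambda-2}+\rho)$. Since $\lambda^+<\min\{2\lambda-1,2\}$, we get $d\alpha\in L^p_{0,\lambda^+-1}$, and Lemma \ref{rate} gives $\alpha\in L^p_{1,\lambda^+}$. Now $D_{\lambda^+}$ is Fredholm and $\|\cdot\|_{C^0_1}$ is a continuous norm on its domain. Using \eq{quadratic} again,
$$\|\alpha\|_{L^p_{1,\lambda^+}}\leq K\big(\|d\alpha\|_{L^p_{0,\lambda^+-1}}+\|\alpha\|_{C^0_1}\big)\leq K\epsilon\big(\|\alpha\|_{L^p_{1,\lambda^+}}+1\big).$$
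For small $\epsilon$ we deduce that $\|\alpha\|_{L^p_{1,\lambda^+}}\leq1$. By \eq{sum}, $\|w_n\|_{L^p_1(2B_n)}\leq Km_n$, where $m_n=r_n^{\lambda^+-1}\geq r_n$.

The rest is interior regularity. Let $a=1-4/p$ and note that $w_n$ is $C^{2,a}$, as $k\geq2$. Differentiating $G_n(y,q_n,u)=0$ in $y_l$ gives a linear system for $\partial_lw_n$:
$$\frac{\partial G_n}{\partial(\partial w)}(y,q_n,u)\cdot\partial(\partial_lw_n)=R_n(y,q_n,u).$$
By Lemma \ref{uniform}, the $R_n$ are uniformly bounded in $C^\infty$, and $R_n(\cdot,0,u)=O(r_n)$ in $C^\infty$. The coefficients on the left are within $K\epsilon$ of the leading coefficients of $d$. So, after adding the term $*db$ with $b=0$, we have a uniformly elliptic system to which the interior estimates of \cite[Chapter 6]{Morrey} apply.

The $L^p$ estimate for $D$ survives a perturbation of the coefficients which is small in $C^0$. It gives $\|w_n\|_{L^p_2}\leq Km_n$ on a smaller ball, and so $\|w_n\|_{C^{1,a}}\leq Km_n$. Suppose that $\|w_n\|_{C^{j,a}}\leq Km_n$ for some $j\geq1$. Then, in $C^{j-1,a}$, the coefficients are bounded and the right-hand side has norm at most $Km_n$. Schauder theory gives $\|w_n\|_{C^{j+1,a}}\leq Km_n$ on a slightly smaller ball. All the balls can be chosen to contain $B_n$, so the result follows by induction.
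\end{proof}

For $\ell=1,2,3$, let $S_\ell$ be the set of solutions of \eq{small} with $u\in P_\ell$. By Proposition \ref{apriori}, this set is the same whether we ask that $\alpha\in X$ or that $\alpha\in C^\infty_\lambda$.

A sequence which is bounded in every $C^j_{\lambda^+}$ and converges locally uniformly also converges in $C^\infty_\lambda$ and in $X$. This follows from the Arzel\`a--Ascoli Theorem on compact sets and from $\lambda^+>\lambda$ near the singular points. Hence \emph{the spaces $C^1_1$, $X$ and $C^\infty_\lambda$ induce the same topology on $S_\ell$}.

\begin{prop}\label{chart}
The map $(\alpha,u)\mapsto(N_{\alpha,u},f)$ is a homeomorphism from $S_\ell$ onto an open neighbourhood of $(N,0)$ in $\cM_\ell$.
\end{prop}

\begin{proof}
If $\alpha\in C^\infty_\lambda$ then $e_\alpha$ differs from the inclusion by $O(\rho^\lambda)$, with the corresponding bounds on all derivatives. So $N_{\alpha,0}$ has rate $\lambda$ and the same tangent cones as $N$, and $(N_{\alpha,u},f)$ has data $u$. Scaling $(\alpha,u)$ to zero provides the isotopy. Thus the map takes values in $\cM_\ell$. It is continuous for the $C^1_1$ norm. It is injective because the data determine $u$ and $\delta$ is injective.

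To see that it is open, let $(N',f')\in\cM_\ell$ be close to $(N_{\alpha,u},f)$. Its data $u'$ are close to $u$. The nonsingular part of $N''=\theta_{u'}^{-1}(N')$ has a parametrisation $\kappa:\Nhat\to M$ which is uniformly $C^1$-close to $e_\alpha$, and both maps tend to $z_i$ at the $i$th end. Integrating the derivative from $z_i$ shows that ${\rm dist}(\kappa,e_\alpha)/\rho$ is uniformly small. So $\kappa$ is uniformly $C^1$-close to $e_\alpha$ in the dilated charts as well.

The projection $\bar\kappa:\Nhat\to\Nhat$ of $\delta^{-1}\circ\kappa$ is then uniformly $C^1$-close to the identity in those charts, and so is a diffeomorphism. Therefore $N'=N_{\alpha',u'}$, where
$$\alpha'=\delta^{-1}\circ\kappa\circ\bar\kappa^{-1}.$$
This form is close to $\alpha$ in $C^1_1$, since $\alpha\in C^2_1$.

Finally, $N''$ has rate $\lambda$ and the same tangent cones as $N$. By Definition \ref{cs} and the note after it, near $z_i$ it also has a parametrisation which differs from the inclusion of $\Nhat$ by $O(\rho^\lambda)$, with the corresponding bounds on all derivatives. Using this in place of $\kappa$ in the formula for $\alpha'$ shows that $\alpha'\in C^\infty_\lambda$. Hence $(\alpha',u')$ is a point of $S_\ell$ close to $(\alpha,u)$.
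\end{proof}

\section{The deformation and obstruction spaces}\label{kuranishi}

We come to the key step. Let $U=\{\alpha\in X:\|\alpha\|_{C^1_1}<c\}$, which is open in $X$.

\begin{prop}\label{values}
The map $F:U\times P_3\to Y$ is smooth and takes values in $Z$.
\end{prop}

\begin{proof}
Consider sequences $(\xi_n)$ with $\xi_n\in L^p_k(2B_n)$. Let $\mathcal A$ be the space of those with $\sup_n\|\xi_n\|_{L^p_k}$ finite, and $\mathcal B$ the space of those with $\sum_nr_n^{(1-\lambda)p}\|\xi_n\|_{L^p_k}^p$ finite. Since $kp>4$, the space $\mathcal A$ is a Banach algebra on which composition with uniformly smooth functions is a smooth operation, and $\mathcal B$ is a Banach $\mathcal A$-module. Since $\lambda>1$, we have $\mathcal B\subseteq\mathcal A$. By \eq{sum}, $Y$ is a closed subspace of $\mathcal B$, and $\alpha\mapsto(q_n)$ is a bounded linear map $X\to\mathcal B$. Now
$$G_n(y,q_n,u)=G_n(y,0,u)+\Big(\int_0^1\partial_qG_n(y,\tau q_n,u)\,d\tau\Big)q_n.$$
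By Lemma \ref{uniform} the bracket is a smooth map into $\mathcal A$. The first term and its $u$-derivatives are $O(r_n)$, so it is a smooth map into $\mathcal B$ because $\lambda<2$. Thus $F$ is smooth.

Next, $F(0,u)=\omega|_{\Nhat}$, where $\omega=\varphi_u-\varphi$ is closed and vanishes at each $z_i$. The radial Poincar\'e Lemma gives a smooth 2-form $\psi$ on $M$ which vanishes to second order at each $z_i$ and satisfies $d\psi=\omega$ nearby. Then $\psi|_{\Nhat}\in C^\infty_2\subseteq L^p_{k+1,\lambda}$. By \eq{family}, $(\omega-d\psi)|_{\Nhat}$ has a compactly supported primitive. Hence $F(0,u)\in Z$.

If $\alpha\in U$ is smooth and compactly supported, then so is the integral in \eq{homotopy}, and therefore $F(\alpha,u)\in Z$. Such $\alpha$ are dense in $U$, the map $F$ is continuous, and $Z$ is closed by Proposition \ref{closed}. So $F(\alpha,u)\in Z$ for all $\alpha\in U$.
\end{proof}

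The derivative of $F$ at $(0,0)$ is $(\alpha,u)\mapsto d\alpha+L(u)$, where
$$L(u)=\frac{d}{d\tau}\Big|_{\tau=0}\varphi_{\tau u}|_{\Nhat}\ \in Z\cap C^\infty_1.$$

\begin{dfn}
For $\ell=1,2,3$, the \emph{infinitesimal deformation space} and the \emph{obstruction space} are
$$\cI_\ell=\{(\alpha,u)\in C^\infty_\lambda(\Lambda^2_+)\oplus T_0P_\ell:d\alpha+L(u)=0\},\qquad
\cO_\ell=\frac{Z}{dX+L(T_0P_\ell)}.$$
\end{dfn}

\begin{remark}[Note]
These are the spaces of \cite[$\S$7]{Lotay}, where $L(t,f)$ is written $L_2(t)+L_3(f)$. A different way of moving $N$ with the same frames changes $L(u)$ by $d(v\cdot\varphi)|_{\Nhat}$, for a vector field $v\in C^\infty_2$ along $\Nhat$. As $(v\cdot\varphi)|_{\Nhat}$ is a self-dual form in $C^\infty_2$, this leaves $\cO_\ell$ unchanged and replaces $\cI_\ell$ by an isomorphic space.
\end{remark}

\begin{thm}\label{main}
Let $N$ be a CS coassociative 4-fold with rate $\lambda\in(1,2)\setminus\cD$ in a 7-manifold with a closed $\Gt$ structure, and let $\ell\in\{1,2,3\}$. The spaces $\cI_\ell$ and $\cO_\ell$ are finite-dimensional. There are an open neighbourhood $\hat\cM_\ell$ of $0$ in $\cI_\ell$ and a smooth map $\pi_\ell:\hat\cM_\ell\to\cO_\ell$, with $\pi_\ell(0)=0$, such that $\pi_\ell^{-1}(0)$ is homeomorphic to an open neighbourhood of $(N,0)$ in $\cM_\ell$.

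In particular, if $\cO_\ell=0$ then $\cM_\ell$ is a smooth manifold of dimension $\dim\cI_\ell$ near $(N,0)$.
\end{thm}

\begin{proof}
By Proposition \ref{values}, $F:U\times P_\ell\to Z$ is smooth. By Proposition \ref{closed}, its derivative at $(0,0)$ is Fredholm, with cokernel $\cO_\ell$. The kernel is $\cI_\ell$. Indeed, suppose that $d\alpha=-L(u)\in C^\infty_1$. If $\alpha\in X$, then $\alpha\in C^\infty_\lambda$ by interior estimates on the balls $2B_n$. If $\alpha\in C^\infty_\lambda\subseteq L^p_{k+1,\lambda^-}$, then $\alpha\in X$ by Lemma \ref{rate}.

Identify $\cO_\ell$ with a complement in $Z$ to the image of the derivative, and let $\Pi:Z\to\cO_\ell$ be the projection along that image. Regarded as a map into $\Ker\Pi$, the map $(1-\Pi)F$ has surjective derivative at $(0,0)$, with kernel $\cI_\ell$. By the Implicit Function Theorem, its zero set near $(0,0)$ is parametrised by a smooth embedding $\Theta:\hat\cM_\ell\to U\times P_\ell$, where $\hat\cM_\ell$ is an open neighbourhood of $0$ in $\cI_\ell$ and $\Theta(0)=(0,0)$. We may assume that $\|\alpha\|_{C^1_1}+|u|<\epsilon$ on the image of $\Theta$.

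Put $\pi_\ell=\Pi\circ F\circ\Theta$. Then $\Theta$ maps $\pi_\ell^{-1}(0)$ homeomorphically onto an open neighbourhood of $(0,0)$ in $S_\ell$. Proposition \ref{chart} completes the proof.
\end{proof}

\section{The expected dimension}

Let $\mathcal H^2_+$ be the space of closed self-dual $L^2$ forms on $\Nhat$. Its dimension is a topological invariant \cite[Example (0.16)]{Lockhart}, although we do not use this. In this section and the next we use the following consequence of density: the finite-dimensional space $\cO_1=Z/dX$ is spanned by the classes of forms $d\eta$, with $\eta$ smooth and compactly supported.

\begin{prop}\label{dimension}
For $\ell=1,2,3$,
$$\dim\cI_\ell-\dim\cO_\ell\geq\dim\mathcal H^2_++\dim P_\ell-\sum_{\mu\in(-2,\lambda)}{\rm d}(\mu).$$
\end{prop}

\begin{proof}
Adding the parameters raises the index by $\dim P_\ell$, so we may take $\ell=1$. Choose $\nu'<-2<\nu$ with $\nu-\nu'<\lambda-1$ and $[\nu',\nu]\cap\cD\subseteq\{-2\}$.

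Suppose that $\alpha\in L^2$ is smooth and self-dual and that $d\alpha$ has compact support. Interior estimates give $\alpha\in C^\infty_{-2}\subseteq L^p_{k+1,\nu'}$. By Lemma \ref{rate}, $\alpha$ is the sum of an element of $L^p_{k+1,\nu}\subseteq L^2$ and a cut-off homogeneous solution of rate $-2$. The latter lies in $L^2$ only if it is zero. So $\alpha\in L^p_{k+1,\nu}$. In particular, $\mathcal H^2_+\subseteq\Ker D_\nu$.

Now let $\eta$ be a smooth compactly supported 2-form. Let $\eta'$ be its $L^2$ projection onto the orthogonal complement of $d(C^\infty_{\rm cs}(\Lambda^1))$. Then $d\eta'=d\eta$ and $d^*\eta'=0$, so $\eta'$ is smooth. The form $\alpha=\eta'+*\eta'$ is self-dual, lies in $L^2$ and satisfies $d\alpha=d\eta$. By the previous paragraph, $d\eta\in\Image D_\nu$.

Thus $\cO_1\subseteq\Coker D_\lambda$ lies in the kernel of the map $\Coker D_\lambda\to\Coker D_\nu$, which is surjective by density. Since $\cI_1=\Ker D_\lambda$, Theorem \ref{LM} gives
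$$\dim\cI_1-\dim\cO_1\geq\ind D_\lambda+\dim\Coker D_\nu=\dim\Ker D_\nu-\sum_{\mu\in(\nu,\lambda)}{\rm d}(\mu),$$
and the result follows.
\end{proof}

\begin{remark}
In \cite[$\S$8]{Lotay} the sum runs over $(-1,\lambda)$, because Proposition 5.3 there asserts that $\cD\cap(-2,-1]=\emptyset$. Whenever this holds, the two bounds agree. It does not always hold. The cone $w_1^2+w_2^2+w_3^2=0$ in $\C^3\subseteq\R^7$ is coassociative, and the real part of the holomorphic form $dw_1\w dw_2/w_3$ on it is closed, self-dual and homogeneous of rate $-1$. We therefore claim only the bound above. Theorem \ref{main} is not affected.
\end{remark}

\section{Generic closed $\Gt$ structures}

We finish by recovering the smoothness statement of \cite[Theorem 9.1]{Lotay}. As there, we cancel the obstructions by exact perturbations of $\varphi$.

\begin{thm}
There is a family of closed $\Gt$ structures with $\dim\Fhat=\dim\cO_1$ for which $\cO_3=0$. Hence a neighbourhood of $(N,0)$ in $\cM_3$ is a smooth manifold, of dimension $\dim\cI_1+21s-\dim{\rm H}$. For almost every $f$, the part of this neighbourhood lying over $f$ is a smooth manifold, possibly empty, of dimension
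$$\dim\cI_1-\dim\cO_1+21s-\dim{\rm H}.$$
\end{thm}

\begin{proof}
Choose smooth compactly supported 2-forms $\eta_1,\ldots,\eta_m$ on $\Nhat$ such that the $d\eta_l$ give a basis of $\cO_1$. Extend them to $M$ with compact support away from the $z_i$, and set $\varphi^f=\varphi+\sum_lf_l\,d\eta_l$. For small $f$ this is a closed $\Gt$ structure with $\Xi(\varphi^f-\varphi)=0$. It equals $\varphi$ near each $z_i$, so we may take $\theta_{(0,f)}={\rm id}$. Then $L(0,f)=\sum_lf_l\,d\eta_l$, and so $\cO_3=0$.

Theorem \ref{main} now applies, and $\dim\cI_3=\dim\cI_1-\dim\cO_1+\dim P_3$. The parameter $f$ is a component of $\Theta$, so it is a smooth function on $\hat\cM_3$. The last claim follows from Sard's Theorem.
\end{proof}

\end{document}
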